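\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\val}{val}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ctimes}{\mathbin{\widehat\otimes}}
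\newcommand{\ov}{\overline}

\title[On the factorization of $p$-adic Banach representations]{On the factorization of $p$-adic Banach representations of products of forms of $\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite product of groups of the form $\GL_2(F)$ or $D^\times$, where $F/\Q_p$ is finite and $D/F$ is a quaternion algebra. We prove an analogue of Flath's theorem for $G$: over a large enough coefficient field, the absolutely irreducible admissible $p$-adic Banach representations with an infinitesimal character are exactly the completed tensor products of such representations of the factors. There is no hypothesis on $p$, on ramification or on unitarity. The main step is a regularity theorem for the restriction to an elliptic torus. The proofs use standard bases over Iwasawa algebras, the Fargues--Fontaine period ring, and microlocalization.
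\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The irreducible admissible complex representations of a product of two $p$-adic groups are the tensor products of irreducible admissible representations of the factors \cite{Fl}. This is what gives an automorphic representation its local components. In the $p$-adic Langlands program one works instead with the admissible Banach representations of Schneider--Teitelbaum \cite{ST1}, over a finite extension $E$ of $\Q_p$. Products of groups occur there as soon as the number field has two places above $p$, and the same two questions arise. Is a completed tensor product of absolutely irreducible representations irreducible? Does every absolutely irreducible representation of a product factor? The classical proof is not available, because there is no $p$-adic Haar measure and there need not be any smooth vectors.

We answer both questions for the groups attached to Hilbert modular forms and for representations with an infinitesimal character. To our knowledge this was open already for $\GL_2(F)\times\GL_2(F)$ when $F\ne\Q_p$.

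Call a $p$-adic Lie group $G$ \emph{quaternionic} if $\Lie G=\Lie Z(G)\oplus\fs$, where $\fs$ is the $\Q_p$-Lie algebra of trace zero elements in a (possibly split) quaternion algebra $D$ over a finite extension $F$ of $\Q_p$. Examples are $\GL_2(F)$, $\SL_2(F)$, $D^\times$, unitary groups in two variables, and open subgroups of these. An admissible Banach representation $\Pi$ \emph{has an infinitesimal character} if the center of $U(\Lie G\otimes_{\Q_p}E)$ acts by scalars on the space $\Pi^\an$ of locally $\Q_p$-analytic vectors.

\subsection{Tensor products}

\begin{thm}[Theorem \ref{thm:irr}]\label{thm:A}
Let $G$ be a finite product of quaternionic groups and let $H$ be any $p$-adic Lie group. Let $\Pi_1$ and $\Pi_2$ be absolutely irreducible admissible Banach representations of $G$ and $H$. If $\Pi_1$ has an infinitesimal character, then $\Pi_1\ctimes\Pi_2$ is an absolutely irreducible representation of $G\times H$.
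\end{thm}

\begin{thm}[Theorem \ref{thm:fact}]\label{thm:B}
Let $G_1,\dots,G_n$ be quaternionic, and let $\Pi$ be an absolutely irreducible admissible Banach representation of $G_1\times\dots\times G_n$ with an infinitesimal character. After a finite extension of $E$ we have
\[\Pi\cong\Pi_1\ctimes\cdots\ctimes\Pi_n,\]
where $\Pi_i$ is an absolutely irreducible admissible Banach representation of $G_i$ with an infinitesimal character. The $\Pi_i$ are unique up to isomorphism.
\end{thm}

For example, a non-Eisenstein Hecke eigenspace in the completed cohomology of a Shimura curve is a representation of a product $\prod_{v\mid p}D_v^\times$, and it has an infinitesimal character \cite{DPS1}. By Theorem \ref{thm:B}, each of its absolutely irreducible subquotients has a well-defined local component at every $v\mid p$.

\begin{remark}
Factorization fails for general $p$-adic Lie groups, even in the presence of an infinitesimal character (Proposition \ref{prop:heis}). We do not treat reductive groups with simple factors of higher absolute rank, nor representations without an infinitesimal character.
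\end{remark}

\subsection{Restriction to elliptic tori}

Fix a quadratic field extension $F'/F$ inside $D$ and put $\ft=F'\cap\fs$. Both theorems rest on the following statement.

\begin{thm}[Theorem \ref{thm:reg}]\label{thm:C}
Let $K$ and $K'$ be compact $p$-adic Lie groups with $\Lie K=\fs$, and let $T\subset K$ be a closed subgroup with Lie algebra $\ft$. Let $\Pi$ be an admissible Banach representation of $K\times K'$ with invariant unit ball $\Pi^0$. Assume that the center of $U(\fs\otimes_{\Q_p}E)$ acts by scalars on $\Pi^\an$. Then for each $n\ge1$ some open subgroup of $K$ fixes all of $(\Pi^0/p^n)^T$.
\end{thm}

For $K'=1$ this says that $\Pi|_T$ is admissible. In particular, the $T$-eigenspaces of $\Pi$ are finite-dimensional. For general $K'$ the module $(\Pi^0/p^n)^T$ may be infinite, and the point is that one open subgroup works for all its elements.

\subsection{Sketch of proof of Theorem \ref{thm:B}}

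Consider two factors $G$ and $H$. By Theorem \ref{thm:C}, some eigenspace of an elliptic torus of $G$ contains an irreducible admissible $H$-representation $\Sigma$. The other factor should be found in $\Hom_H(\Sigma,\Pi)$. A priori the action of $G$ on this Banach space is neither continuous nor admissible. The uniformity in Theorem \ref{thm:C} shows that the inclusion $\Sigma\to\Pi$ is a continuous vector. A finiteness result for mod $p$ intertwiners (Proposition \ref{prop:hom}) shows that the continuous vectors form an admissible representation.

\subsection{Sketch of proof of Theorem \ref{thm:C}}

Let $M$ be the Iwasawa module dual to $\Pi^0$. The operators $\exp(p^nY)$, for $Y\in\fs$, commute in the limit $n\to\infty$. Their rates of convergence to $1$ on the reduction of $M$ are therefore governed by characters $Y\mapsto u_Y$ of $\fs$ with values in perfectoid fields of characteristic $p$. We show that the linear form $Y\mapsto\log[u_Y]$, which takes values in the Fargues--Fontaine ring, kills the Casimir element. Since that ring is a domain and $\ft$ is elliptic, such a character cannot be much closer to $1$ on $\ft$ than it is on $\fs$. A standard basis of $M$ converts this estimate into the theorem.

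\subsection{Previous work}

For smooth mod $p$ representations the tensor product theorem is elementary, see \cite[\S8]{He}. For unitary representations of products of copies of $\GL_2(\Q_p)$, factorization can be studied through Pa\v sk\=unas's projective envelopes, see \cite[Appendix B]{GN} and \cite{PT}. That approach depends on finiteness properties of the reduction mod $p$. Abe--Herzig \cite[\S2]{AH} prove, under a mild condition on $p$, that a completed tensor product of two absolutely irreducible Banach principal series is absolutely irreducible.

The idea that an infinitesimal character constrains the reduction of $M$, by way of distribution algebras of radius close to $1$, is due to Dospinescu--Pa\v sk\=unas--Schraen \cite{DPS2}, building on \cite{ST2} and \cite{AW}. Sorgdrager \cite{So} bounds the Gelfand--Kirillov dimension by $[F:\Q_p]$ for $\GL_2(F)$ and $D^\times$. The case $K'=1$ of Theorem \ref{thm:C} refines this bound. Branching problems for $\GL_2$ are also studied in \cite{CW}. In \S\ref{sec:hom} we conjugate by $p^n$-th powers and invert a Moore determinant. This technique comes from \cite{AWZ} and \cite{Ar}; compare also \cite{Ch}.

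\subsection{Notation}

Let $\cO$ be the ring of integers of $E$, with uniformizer $\varpi$ and residue field $k$ of cardinality $q=p^h$. We normalize $\val(\varpi)=1$ and write $V_E=V\otimes_{\Q_p}E$. Subrepresentations of Banach representations are closed, morphisms are continuous, and irreducibility is topological.

Given a Banach representation $\Pi$ and a compact open subgroup, we choose an invariant norm with values in $|E|$. We write $\Pi^0$ for its unit ball and $\ov\Pi=\Pi^0/\varpi$. By a \emph{small} group we mean a uniform pro-$p$ group $\exp\cL$ whose Lie lattice satisfies $[\cL,\cL]\subset p^2\cL$.

\section{Restriction to elliptic tori}

\subsection{Banach representations}\label{sec:ban}

Let $G$ be a $p$-adic Lie group with an open pro-$p$ subgroup $K$. We use three known results.

\begin{enumerate}
\item[(B1)] A Banach representation $\Pi$ is admissible if and only if $M=\Hom_\cO(\Pi^0,\cO)$ is finitely generated over $\cO[[K]]$, if and only if $\ov\Pi^K$ is finite. Admissible representations form an artinian abelian category \cite[\S3]{ST1}.
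\item[(B2)] If $\Pi$ is admissible and irreducible, then $\End_G(\Pi)$ is finite-dimensional. It equals $E$ if and only if $\Pi$ is absolutely irreducible \cite{DS}.
\item[(B3)] On admissible representations the functor $\Pi\mapsto\Pi^\an$ is exact, and $\Pi^\an$ is dense in $\Pi$. The dual of $\Pi^\an$ is $D(K)\otimes_{\cO[[K]]}M$, where $D(K)$ is the distribution algebra \cite[Theorem 7.1]{ST2}.
\end{enumerate}

By (B1), an external completed tensor product of admissible representations is admissible. By (B1) and (B2), a nonzero admissible representation acquires an absolutely irreducible subrepresentation over a finite extension of $E$, and this subrepresentation has a central character.

\subsection{Standard monomials}\label{sec:std}

Let $K=\exp\cL$ and $K'$ be small, and put $\Lambda=\cO[[K\times K']]$. Choose an ordered basis $(Y_i)$ of $\cL$ and put $b_i=\exp(Y_i)-1$. Define $b'_j$ in the same way for $K'$. Every element of $\Lambda$ is uniquely a series $a=\sum c_{\alpha\beta}b^\alpha b'^\beta$ with $c_{\alpha\beta}\in\cO$. For rational numbers $0<\epsilon\le1$ and $N\ge2$ set
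\[w_N(a)=\min\big(N\val(c_{\alpha\beta})+|\alpha|+\epsilon|\beta|\big).\]
By \cite[\S4]{ST2}, applied to each factor, this defines a complete ring filtration. Its graded ring is the commutative polynomial ring over $k$ in the symbols of $\varpi$, $b_i$ and $b'_j$. The binomial theorem gives
\begin{equation}\label{eq:binom}
w_N(g-1)\ge\min_{0\le j\le m}\big(p^j+(m-j)N\big)\qquad(g\in K^{p^m}).
\end{equation}

Let $M\ne0$ be a finitely generated $\Lambda$-module without $\varpi$-torsion. Write $M=\Lambda^s/R$, and let $e_1,\dots,e_s$ be the basis of $\Lambda^s$. A \emph{monomial} is an element $\mu=b^\alpha b'^\beta e_i$. Its \emph{bidegree} is $(|\alpha|,|\beta|)$, and $\deg\mu=|\alpha|+\epsilon|\beta|$.

\begin{lem}\label{lem:std}
There are constants $\epsilon_0,N_0$ and a set $S$ of monomials with the following properties.
\begin{enumerate}
\item The complement of $S$ is stable under increasing the exponents.
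\item Every $y\in M$ is uniquely a sum $\sum_{\mu\in S}c_\mu\mu$ with $c_\mu\in\cO$.
\item For $\epsilon\le\epsilon_0$ and $N\ge N_0$, the function $w_N(y)=\min(N\val(c_\mu)+\deg\mu)$ satisfies $w_N(ay)\ge w_N(a)+w_N(y)$ for all $a\in\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
This is a form of Hironaka division. Order the monomials by $|\alpha|$, then by $|\beta|$, then by $i$, and then lexicographically. This is a well-ordering. The \emph{initial monomial} of a nonzero element of $(\Lambda/\varpi)^s$ is the least monomial occurring in it. Let $S$ be the set of monomials that are not initial monomials of elements of $R/\varpi\subset(\Lambda/\varpi)^s$. Modulo $\varpi$ we have $b^\alpha b^{\alpha'}=b^{\alpha+\alpha'}+(\text{terms of higher degree})$, and likewise for $b'$. This gives (1).

By Dickson's lemma there are $r_1,\dots,r_t\in R$ whose reductions have initial monomials $\mu_1,\dots,\mu_t$, with coefficient $1$, that generate the complement of $S$. Choose $N_0\ge2$ and $\epsilon_0\le1$ such that $N_0>|\alpha|+|\beta|$ and $\epsilon_0|\beta|<1$ for the bidegree of every $\mu_j$. For $\epsilon\le\epsilon_0$ and $N\ge N_0$, the symbol of $r_j$ is then $\mu_j$ plus a $k$-linear combination of later monomials of the same bidegree.

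For each $\mu\notin S$ choose a multiple $r_\mu=b^\alpha b'^\beta r_j$ whose reduction has initial monomial $\mu$. Put $r_\mu=\mu$ for $\mu\in S$. The symbols of the $r_\mu$ are obtained from the monomials by a unitriangular substitution in each bidegree. So they form a basis of $\gr\Lambda^s$ over $\gr\cO$. By completeness, every element of $\Lambda^s$ is uniquely a sum $\sum c_\mu r_\mu$, and its valuation is $\min(N\val(c_\mu)+\deg\mu)$.

A nonzero series in the monomials of $S$ cannot lie in $R$: divide by a power of $\varpi$ and consider the initial monomial. Hence $R$ is the closed span of the $r_\mu$ with $\mu\notin S$. This proves (2). It also shows that $w_N$ is the quotient valuation on $M$, which gives (3).
\end{proof}

Fix $\epsilon\le\epsilon_0$. For $a\in\Lambda$ and $N\ge N_0$ define the operator valuation
\[v_N(a)=\inf_{y\ne0}\big(w_N(ay)-w_N(y)\big)\ge w_N(a).\]
On $M/\varpi$ let $w_\infty(y)$ be the least degree of a monomial of $S$ occurring in $y$. Let $v_\infty$ be the corresponding operator valuation on $\Lambda/\varpi$.

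\begin{lem}\label{lem:compare}
The function $N\mapsto v_N(a)$ is nondecreasing. If $N\ge2N_0$, then
\[\min\big(v_\infty(\ov a),N/2\big)\le v_N(a)\le v_\infty(\ov a).\]
\end{lem}

\begin{proof}
Let $(a_{\mu\mu'})$ be the matrix of $a$ in the basis $S$. Then $v_N(a)$ is the infimum of the numbers $N\val(a_{\mu\mu'})+\deg\mu-\deg\mu'$. The infimum over the unit entries is $v_\infty(\ov a)$. Every other entry contributes at least $N/2$, because $v_{N/2}(a)\ge0$.
\end{proof}

\subsection{Limit valuations}\label{sec:limit}

We keep the notation of \S\ref{sec:std} and put $\fs=\Lie K$. In this subsection $\fs$ may be arbitrary.

Let $A=k[\fs]$ be the group algebra of the additive group $\fs$, with basis $(e^Y)_{Y\in\fs}$. It is a perfect commutative ring. For $f=\sum c_Ye^Y$ in $A$ or in $\cO[\fs]$, and for $n\gg0$, put
\[f_n=\sum c_Y\exp(p^nY).\]
For rational $\lambda>0$ define
\[\nu(f)=\liminf_n p^{-n}v_\infty(f_n)\quad(f\in A),\qquad
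\nu_\lambda(f)=\liminf_n p^{-n}v_{\lambda p^n}(f_n)\quad(f\in\cO[\fs]).\]
The elements $\exp(p^nY)\exp(p^nY')$ and $\exp(p^n(Y+Y'))$ agree modulo $K^{p^{2n-d}}$, with $d$ independent of $n$. By \eqref{eq:binom}, the valuation of $(fg)_n-f_ng_n$ divided by $p^n$ therefore tends to infinity. So $\nu$ and $\nu_\lambda$ are nonnegative and ultrametric, and they are superadditive on products. In $A$ we have $(f^q)_n=f_{n+h}$, whence
\begin{equation}\label{eq:power}
\nu(f^q)=q\,\nu(f).
\end{equation}

By a \emph{valuation} on $A$ we mean an ultrametric map $x\colon A\to[0,\infty]$ with $x(1)=0$, $x(0)=\infty$ and $x(fg)=x(f)+x(g)$. By \eqref{eq:power} the seminorm $2^{-\nu}$ equals its spectral seminorm. So \cite[Theorem 1.3.1]{Be} gives
\begin{equation}\label{eq:berk}
\nu(f)=\min\{x(f): x\text{ is a valuation and }x\ge\nu\}.
\end{equation}
For a finitely generated $\Z_p$-submodule $V\subset\fs$ put
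\[\rho_x(V)=\inf_{Y\in V}x(e^Y-1).\]
Then $\rho_x(pV)=p\rho_x(V)$. We call $x$ \emph{continuous} if $\rho_x(\cL)>0$. In that case the infimum may be taken over a basis of $V$. If $x\ge\nu$, then $\rho_x(\cL)\ge1$.

Let $x$ be continuous. It is induced by a homomorphism $A\to\cO_C$, where $C$ is a complete, algebraically closed, nontrivially valued field over $k$. The image $u_Y$ of $e^Y$ lies in $1+\fm_C$ and depends $\Q_p$-linearly on $Y$. Let $B$ be the completion of $W_\cO(\cO_C)[1/p]$ for the Gauss valuations
\[x_\lambda\Big(\sum\varpi^j[g_j]\Big)=\min_j\big(j\lambda+x(g_j)\big)\qquad(\lambda>0).\]
Define an $E$-linear map $\ell_x\colon\fs_E\to B$ by $\ell_x(Y)=\log[u_Y]$ for $Y\in\fs$, and extend it multiplicatively to $\Sym\fs_E$. We need the following fact.
\begin{equation}\label{eq:FF}
B\text{ is a domain, and }\ker(\ell_x|_{\fs_E})=\{Y\in\fs:u_Y=1\}_E.
\end{equation}
The first assertion is in \cite[Chapter 1]{FF}. For the second, let $B_0$ be the analogue of $B$ for $E=\Q_p$. The map $\log[\,\cdot\,]$ is an isomorphism from $1+\fm_C$ onto $B_0^{\varphi=p}$ \cite[Chapter 4]{FF}. The ring $B_0\otimes_{\Q_p}E$ is a product of $h$ factors, one of which is $B$, and $\varphi\otimes1$ permutes them cyclically. Hence $B_0^{\varphi=p}\otimes_{\Q_p}E$ injects into $B$.

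\begin{prop}\label{prop:nilp}
Let $c\in\Sym^2\fs_E$, and assume that its symmetrization in $U(\fs_E)$ acts by a scalar on $D(K\times K')\otimes_\Lambda M$. Then $\ell_x(c)=0$ for every valuation $x\ge\nu$.
\end{prop}

\begin{proof}
Let $\widetilde A$ be the $\varpi$-adic completion of $\cO[\fs]$. As $A$ is perfect, $\widetilde A=W_\cO(A)$, and each $e^Y$ is a Teichm\"uller element. We pull $x_\lambda$ back to $\widetilde A[1/p]$. Since $\nu_\lambda(\varpi f)=\lambda+\nu_\lambda(f)$, the function $\nu_\lambda$ extends to $\widetilde A[1/p]$ by continuity.

\emph{Step 1: $\nu_\lambda\le x_\lambda$.} By Lemma \ref{lem:compare},
\[\min\big(\nu(\ov f),\lambda/2\big)\le\nu_\lambda(f)\le\nu(\ov f)\qquad(f\in\widetilde A).\]
For $g\in A$ and $m\ge0$, this and \eqref{eq:power} give
\[\nu(g)\ge\nu_\lambda([g])\ge q^m\nu_\lambda([g^{1/q^m}])\ge\min\big(\nu(g),q^m\lambda/2\big).\]
Hence $\nu_\lambda([g])=\nu(g)$.

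Now let $f=\sum_{j\ge0}\varpi^j[g_j]$ and put $\Phi(\lambda)=\min_j(j\lambda+\nu(g_j))$. Since $\Phi(\lambda)\le x_\lambda(f)$, it suffices to prove $\nu_\lambda(f)\le\Phi(\lambda)$. We may assume that $\Phi$ is finite. For $\lambda$ outside a discrete subset of $(0,\infty)$ the minimum is attained only once, and then $\nu_\lambda(f)=\Phi(\lambda)$. The inequality follows for the remaining $\lambda$, because $\nu_\lambda(f)$ is nondecreasing in $\lambda$ and $\Phi$ is continuous.

\emph{Step 2: the relation.} Write $c=\sum c_{ij}Y_iY_j$ with $c_{ij}=c_{ji}$. In $E[\fs]$ put
\begin{equation}\label{eq:trunc}
l_{i,m}=\sum_{j=1}^m\frac{(-1)^{j-1}}j(e^{Y_i}-1)^j,\qquad c^{(m)}=\sum c_{ij}\,l_{i,m}\,l_{j,m}.
\end{equation}
The image of $c^{(m)}$ in $B$ converges to $\ell_x(c)$. By Step 1 it is enough to show that $\nu_\lambda(c^{(m)})\to\infty$ for each $\lambda$.

Let $N=\lambda p^n$, and let $M_N$ be the completion of $M[1/p]$ for $w_N$. The elements of $D(K\times K')$ are the series in $b,b'$ that converge at every radius less than $1$ \cite[\S4]{ST2}. So they act on $M_N$, and $D(K\times K')\otimes_\Lambda M$ has dense image in $M_N$. Thus $\sum c_{ij}Y_iY_j$ acts on $M_N$ by a scalar $z$ that does not depend on $N$.

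On $M_N$ we have $p^nY_i=\log(\exp(p^nY_i))$, and $v_N(\exp(p^nY_i)-1)\ge p^n\min(1,\lambda)$ by \eqref{eq:binom}. Hence $p^{-n}v_N(p^nY_i)$ is bounded below independently of $n$, and
\[p^{-n}v_N\big(p^nY_i-(l_{i,m})_n\big)\ge\inf_{j>m}\big(j\min(1,\lambda)-\lambda\val(j)\big).\]
The right side is independent of $n$ and tends to infinity with $m$. Finally, $\sum c_{ij}(p^nY_i)(p^nY_j)=p^{2n}z$, and $p^{-n}v_N(p^{2n}z)=\lambda\val(p^{2n}z)$ tends to infinity with $n$. Therefore $\nu_\lambda(c^{(m)})\to\infty$.
\end{proof}

\subsection{Anisotropy}\label{sec:aniso}

From now on $\fs\subset D$ and $\ft=F'\cap\fs$ are as in the introduction. We assume that $E$ contains all conjugates of $F'$.

Let $\fp$ be the orthogonal complement of $F'$ for the reduced trace. Then $\fs=\ft\oplus\fp$, where $\ft$ is a line over $F$ and $\fp$ is a line over $F'$. For $\tau\in\ft$ and $X\in\fp$ we have $[\tau,X]=2\tau X$. Put $\ft_0=\ft\cap\cO_{F'}$, and choose an $\cO_{F'}$-lattice $\fp_0\subset\fp$ with $[\fp_0,\fp_0]\subset\ft_0$.

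Fix an embedding $F\to E$. The corresponding simple factor of $\fs_E$ is spanned by an $\mathfrak{sl}_2$-triple with $X_0\in\ft_E$ and $X_\pm\in\fp_E$. Here $X_0$ is an eigenvector for $F$, and $X_\pm$ are eigenvectors for $F'$. Put
\[c=X_0^2+4X_+X_-\in\Sym^2\fs_E.\]
Its symmetrization is central in $U(\fs_E)$.

\begin{lem}\label{lem:aniso}
There is a constant $\kappa\ge1$ such that every continuous valuation $x$ with $\ell_x(c)=0$ satisfies
\[\kappa^{-1}\rho_x(\ft_0)\le\rho_x(\fp_0)\le\kappa\,\rho_x(\ft_0).\]
\end{lem}

\begin{proof}
The smallest $\Q_p$-subspace $V\subset\fp$ with $X_+\in V_E$ is stable under $F'$, so it equals $\fp$. By \eqref{eq:FF}, $\ell_x(X_+)=0$ if and only if $\rho_x(\fp_0)=\infty$. The same holds for $X_-$. Similarly, $\ell_x(X_0)=0$ if and only if $\rho_x(\ft_0)=\infty$. Since $\ell_x(X_0)^2=-4\ell_x(X_+)\ell_x(X_-)$ in a domain, we get
\begin{equation}\label{eq:iff}
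\rho_x(\ft_0)=\infty\iff\rho_x(\fp_0)=\infty.
\end{equation}

Multiplying $x$ by a positive real number does not affect the condition $\ell_x(c)=0$. So it suffices to consider the set $\mathcal X$ of valuations with $\ell_x(c)=0$ and $\rho_x(\ft_0\oplus\fp_0)=1$.

We claim that $\mathcal X$ is closed in the compact space $[0,\infty]^A$. The normalization is a closed condition: it says that $x(e^Y-1)\ge1$ on the lattice, with equality for some member of a fixed basis. Define $c^{(m)}$ as in \eqref{eq:trunc} using this basis. For normalized $x$ we have $x_\lambda(e^{Y_i}-1)\ge\min(1,\lambda)$. Hence $x_\lambda(\ell_x(c)-c^{(m)})\ge\delta_m(\lambda)$, for numbers $\delta_m(\lambda)$ that are independent of $x$ and tend to infinity with $m$. So $\ell_x(c)=0$ if and only if $x_\lambda(c^{(m)})\ge\delta_m(\lambda)$ for all $m$ and $\lambda$. These conditions are closed, by the formula defining $x_\lambda$.

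Thus $\mathcal X$ is compact. The functions $\rho_x(\ft_0)$ and $\rho_x(\fp_0)$ are continuous on $\mathcal X$, and they are finite by \eqref{eq:iff}. Let $\kappa$ be an upper bound for both.
\end{proof}

\subsection{The regularity theorem}

Fix an integer $\gamma$ with $p^\gamma\ge2\kappa$. Write $K_{a,b}=\exp(p^a\ft_0\oplus p^b\fp_0)$. This group is small if $a\ge2$ and $2b\ge a+2$.

\begin{thm}\label{thm:reg}
Let $K$, $K'$, $T$ and $\Pi$ be as in Theorem \ref{thm:C}.
\begin{enumerate}
\item For each $n\ge1$, some open subgroup of $K$ fixes $(\Pi^0/\varpi^n)^T$.
\item Let $a$ be large and let $U\subset K'$ be an open subgroup. Let $Q$ be the dual of $\ov\Pi^U$, viewed as a module over the local ring $(k[[K_{a+\gamma,a}]],\fm)$. For $Y\in p^{a+\gamma}\ft_0$, the class of $\exp(Y)-1$ in $\fm/\fm^2$ acts nilpotently on $\gr_\fm Q$.
\end{enumerate}
\end{thm}

Part (1) can be checked after a finite extension of $E$. It therefore gives Theorem \ref{thm:C} for every $E$.

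\begin{proof}
We may assume that $\Pi\ne0$ and that $K'$ is small. Let $M$ be the dual of $\Pi^0$. By (B3), Proposition \ref{prop:nilp} applies to $M$ and $c$ when $K$ is replaced by any small open subgroup.

(1) Shrinking $K$ and $T$, we may assume that $K=K_{a,a+\gamma}$ and $T=\exp(p^a\ft_0)$. Take for $(Y_i)$ a basis of $p^a\ft_0$ followed by a basis of $p^{a+\gamma}\fp_0$.

If $x\ge\nu$, then $\rho_x(p^a\ft_0)\ge1$. Proposition \ref{prop:nilp} and Lemma \ref{lem:aniso} give $\rho_x(p^{a+\gamma}\fp_0)\ge p^\gamma/\kappa\ge2$. By \eqref{eq:berk}, $\nu(e^{Y_i}-1)\ge2$ whenever $Y_i\in\fp$. So there is a power $P$ of $p$ with $v_\infty(b_i^P)>P$ for these $i$. It follows that $b_i^Pe_j\notin S$ for all $j$.

By Lemma \ref{lem:std}(1), there is then a number $d$ such that every $b^\alpha b'^\beta e_j\in S$ with $|\alpha|>d$ involves some $b_i$ with $Y_i\in\ft$. These variables come first, so such a monomial lies in the closed $\cO$-submodule
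\[J=\sum_{Y_i\in\ft}b_iM.\]

By \eqref{eq:binom} we can choose $m$, independently of $\epsilon$, such that $w_{N_0}(g-1)\ge d+nN_0$ for all $g\in K^{p^m}$. Take such a $g$ and $y\in M$, and write $(g-1)y=\sum_{\mu\in S}c_\mu\mu$. Apply Lemma \ref{lem:std}(3) and let $\epsilon\to0$. For $\mu=b^\alpha b'^\beta e_j$ we obtain
\[N_0\val(c_\mu)+|\alpha|\ge d+nN_0.\]
So either $\mu\in J$ or $\varpi^n\mid c_\mu$. Hence $(g-1)M\subset J+\varpi^nM$. By duality, $K^{p^m}$ fixes $(\Pi^0/\varpi^n)^T$.

(2) The assertion passes to quotients of $Q$, so we may assume that $K'=U$. Take $K=K_{a+\gamma,a}$, again with a basis adapted to $\ft\oplus\fp$. The other inequality of Lemma \ref{lem:aniso} now gives a power $P$ of $p$ with $v_\infty(b_i^P)>P$ for $Y_i\in\ft$. Thus in $M/\varpi$ the element $b_i^Pe_j$ is a series in monomials of degree greater than $P$. The monomials with $\beta\ne0$ vanish in $Q$. Therefore $b_i^Pe_j\in\fm^{P+1}Q$ for all $j$. As $\gr_\fm k[[K]]$ is commutative, this proves (2).
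\end{proof}

\subsection{Intertwiners}\label{sec:hom}

Let $K=K_{a+\gamma,a}=\exp\cL$ with $a$ large. Put $T=\exp(\cL\cap\ft)$ and $\Omega=k[[K]]$. We filter $\Omega$ and its finitely generated modules by the powers of the maximal ideal $\fm$.

\begin{prop}\label{prop:hom}
Let $P$ and $Q$ be $\Omega$-modules that are finitely generated over $k[[T]]$. Assume that the classes of $t-1$ in $\fm/\fm^2$, for $t\in T$, act nilpotently on $\gr Q$. Then $\Hom_\Omega(P,Q)$ is finite.
\end{prop}

\begin{proof}
\emph{Step 1: localization.} We use noetherian induction on the support of $\gr Q$. The hypotheses pass to subquotients of $Q$. If $Q$ is finite there is nothing to prove. Otherwise, choose a minimal prime $\fq$ of the support. It is homogeneous and not maximal.

We use algebraic microlocalization at the homogeneous elements outside $\fq$, see \cite[Chapter IV]{LvO}. This is an exact functor $Q\mapsto Q_\fq$ given by extension of scalars. The module $Q_\fq$ has a separated filtration whose graded module is the homogeneous localization of $\gr Q$. By exactness, the kernel $Q'$ of $Q\to Q_\fq$ satisfies $Q'_\fq=0$. So $Q'$ has smaller support, and $\Hom_\Omega(P,Q')$ is finite. We may therefore assume that $Q\subset Q_\fq$. All valuations below refer to the filtration on $Q_\fq$.

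For $Y\in\cL$ let $\theta(Y)$ be the class of $\exp(Y)-1$ in the degree one part of $(\gr\Omega)/\fq$. The map $\theta$ is additive, and it kills $p\cL$ and $\cL\cap\ft$. Since $\fq$ is not maximal, $\theta$ is nonzero on $\cL\cap\fp$.

Choose $m\ge1$ with $\fq^m\gr Q_\fq=0$ and put $d_n=p^n+\lfloor p^n/m\rfloor$. If $\theta(Y)=0$, then $(\exp(Y)-1)^m$ raises valuations by at least $m+1$. Consequently
\begin{equation}\label{eq:fast}
\exp(p^nY)-1\text{ raises valuations by at least }d_n\text{ if }\theta(Y)=0.
\end{equation}

Let $\phi_1,\dots,\phi_s\in\Hom_\Omega(P,Q)$ be linearly independent over $k$. We show that they are linearly independent over $k[[T]]$. This bounds $s$, because $\Hom_{k[[T]]}(P,Q)$ is finitely generated over $k[[T]]$. For a closed subgroup $T_1\subset T$ put
\[R(T_1)=\Big\{(a_i)\in k[[T_1]]^s:\sum a_i\phi_i=0\Big\}.\]
This is a closed $k[[T_1]]$-submodule. We regard its elements as $k^s$-valued measures on $T_1$.

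\emph{Step 2: if $T_1\ne1$, then $R(T_1)$ is stable under multiplication by some nonzero continuous homomorphism $T_1\to\F_p$.}

The group $T$ acts on $\fp$ through an injective character $u\colon T\to1+p\cO_{F'}$. Choose $t_0\in T_1$ with $|u(t_0)-1|$ maximal, and choose $Z_0\in\cL\cap\fp$ with $\theta(Z_0)\ne0$. Put
\[X=(u(t_0)-1)^{-1}Z_0,\qquad Z(t)=\Ad(t)X-X\in\cL\cap\fp\quad(t\in T_1).\]
The map $t\mapsto Z(t)$ is a homomorphism modulo $p\cL$, and $\theta(Z(t_0))\ne0$. So we can write
\[\theta(Z(t))=\sum_{l=1}^r\chi_l(t)\,\theta(Z_l),\]
where $r\ge1$, the $Z_l\in\cL$ have $\F_p$-independent images under $\theta$, and the $\chi_l\colon T_1\to\F_p$ are nonzero continuous homomorphisms. Put $\beta_l=\exp(Z_l)-1$.

For $n\gg0$ let $g_n=\exp(p^nX)\in K$, and define $c_n(t)$ by $g_n^{-1}tg_n=c_n(t)t$. The Baker--Campbell--Hausdorff formula gives $c_n(t)\equiv\exp(p^nZ(t))$ modulo $K^{p^{n+1}}$. Hence
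\[c_n(t)=\prod_l(1+\beta_l^{p^n})^{n_l}\cdot\exp(p^nY),\]
where $n_l\in\{0,\dots,p-1\}$ lifts $\chi_l(t)$ and $Y\in\cL$ satisfies $\theta(Y)=0$. By \eqref{eq:fast} and the inequality $2p^n\ge d_n$, the operator
\begin{equation}\label{eq:error}
c_n(t)-1-\sum_l\chi_l(t)\beta_l^{p^n}
\end{equation}
raises valuations by at least $d_n$.

Let $(a_i)\in R(T_1)$ and $y\in P$. Since the $\phi_i$ are $\Omega$-linear,
\[0=g_n^{-1}\sum_ia_i\phi_i(g_ny)-\sum_ia_i\phi_i(y)=\sum_i\int_{T_1}(c_n(t)-1)\,t\phi_i(y)\,da_i(t).\]
Put $y_l=\sum_i(\chi_la_i)\phi_i(y)$. The elements of $Q$ have nonnegative valuation, and those of valuation at least $d_n$ form a closed $k$-subspace. So the estimate for \eqref{eq:error} shows that $\sum_l\beta_l^{p^n}y_l$ has valuation at least $d_n$.

Suppose that the $y_l$ are not all zero. Let $w$ be the least of their valuations, and let $\ov y_l$ be the class of $y_l$ in $\gr^wQ_\fq$. For all large $n$ we have $d_n>p^n+w$, and hence
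\[\sum_l(\gr\beta_l)^{p^n}\,\ov y_l=0.\]
Consider $r$ consecutive values of $n$. The determinant of this system is homogeneous. Modulo $\fq$ it is a power of the Moore determinant of $\theta(Z_1),\dots,\theta(Z_r)$, which is nonzero. So it acts invertibly on $\gr Q_\fq$, and all $\ov y_l$ vanish. This contradicts the choice of $w$. Thus $y_1=0$ for every $y$, which means that $(\chi_1a_i)\in R(T_1)$.

\emph{Step 3: descent.} Suppose that $R(T)\ne0$. Choose a closed subgroup $T_1$ of least dimension with $R(T_1)\ne0$. It is infinite, because $T$ is torsion-free and the $\phi_i$ are independent over $k$.

By Step 2, $R(T_1)$ is stable under multiplication by polynomials in $\chi_1$. Hence it is stable under restriction to the cosets of $T_2=\ker\chi_1$. Repeating this, we get open subgroups $T_1\supsetneq T_2\supsetneq\cdots$ with
\[R(T_1)=\bigoplus_{t\in T_1/T_j}tR(T_j)\qquad\text{for all }j.\]
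Choose an open subgroup $U\subset T_1$ such that $R(T_1)$ has nonzero image in the finite group $k[T_1/U]^s$. Then each $R(T_j)$ has nonzero image there. By compactness, so does $\bigcap_jR(T_j)=R(\bigcap_jT_j)$. But $\bigcap_jT_j$ has infinite index in $T_1$, hence smaller dimension. This is a contradiction.
\end{proof}

\section{Applications}

For a quaternionic group $G_i$ we choose a compact subgroup $K_i$ with Lie algebra $\fs_i$, and an abelian pro-$p$ subgroup $T_i\subset K_i$ with Lie algebra $\ft_i$. The group $G_1\times\dots\times G_n$ is locally the product of the $K_i$ and of its center. So Theorem \ref{thm:reg} applies to each $K_i$, with the remaining factors and the center playing the role of $K'$.

\subsection{Irreducibility}

\begin{lem}\label{lem:toric}
Let $\Pi$ be an admissible Banach representation of $G_1\times\dots\times G_n$ with a central character and an infinitesimal character. Then $\Pi$ is admissible for $T_1\times\dots\times T_n$.
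\end{lem}

\begin{proof}
By Theorem \ref{thm:reg}(1), the space $\ov\Pi^{T_1\times\dots\times T_n}$ is fixed by an open subgroup of each $K_i$. It is also fixed by an open subgroup of the center. So it is finite by (B1).
\end{proof}

\begin{lem}\label{lem:irr}
Let $\Pi_1$ and $\Pi_2$ be absolutely irreducible admissible Banach representations of $p$-adic Lie groups $G$ and $H$. Assume that $\Pi_1$ is admissible for a compact abelian subgroup $T\subset G$. Then $\Pi_1\ctimes\Pi_2$ is absolutely irreducible.
\end{lem}

\begin{proof}
The hypotheses persist under finite extensions of $E$, so it suffices to prove irreducibility. Let $W\ne0$ be a subrepresentation. It is admissible for $T\times H$. After a finite extension of $E$, which is harmless, \S\ref{sec:ban} provides a character $\chi$ of $T$ with nonzero eigenspace $W^\chi$.

The space $\Pi_1^\chi$ is finite-dimensional. Using an orthonormal basis of $\Pi_2$ we see that $W^\chi\subset\Pi_1^\chi\otimes\Pi_2$. The right side is a finite direct sum of copies of $\Pi_2$, and $\End_H(\Pi_2)=E$. Hence $W^\chi$ contains $v\otimes\Pi_2$ for some $v\ne0$. The translates of $v$ span a dense subspace of $\Pi_1$, so $W=\Pi_1\ctimes\Pi_2$.
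\end{proof}

\begin{thm}\label{thm:irr}
Let $G$ be a finite product of quaternionic groups and let $H$ be a $p$-adic Lie group. Let $\Pi_1$ and $\Pi_2$ be absolutely irreducible admissible Banach representations of $G$ and $H$, and assume that $\Pi_1$ has an infinitesimal character. Then $\Pi_1\ctimes\Pi_2$ is absolutely irreducible.
\end{thm}

\begin{proof}
By (B2), $\Pi_1$ has a central character. Apply Lemmas \ref{lem:toric} and \ref{lem:irr}.
\end{proof}

\subsection{Factorization}

\begin{thm}\label{thm:fact}
Let $G_1,\dots,G_n$ be quaternionic, and let $\Pi$ be an absolutely irreducible admissible Banach representation of $\prod G_i$ with an infinitesimal character. After a finite extension of $E$ we have $\Pi\cong\Pi_1\ctimes\cdots\ctimes\Pi_n$, with $\Pi_i$ absolutely irreducible and admissible. The $\Pi_i$ have infinitesimal characters and are unique up to isomorphism.
\end{thm}

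\begin{proof}
We use induction on $n$, and we enlarge $E$ when needed. Let $n\ge2$, and put
\[G=G_1\times\dots\times G_{n-1},\qquad H=G_n,\qquad T=T_1\times\dots\times T_{n-1}.\]
By Lemma \ref{lem:toric}, $\Pi$ is admissible for $T\times T_n$, hence for $T\times H$. Choose an absolutely irreducible $T\times H$-subrepresentation $\Sigma\subset\Pi$, with the induced norm. The group $T$ acts on $\Sigma$ by a character $\chi$. So $\Sigma$ is an absolutely irreducible $H$-representation, and it is admissible for $T_n$.

Give $\Hom_H(\Sigma,\Pi)$ the operator norm. The group $G$ acts on this space by bounded operators, and an open subgroup acts by isometries. Let $X$ be the subspace of those $\phi$ for which $g\mapsto g\phi$ is continuous. It is closed and $G$-stable, and it is a Banach representation of $G$.

\emph{The inclusion $\Sigma\to\Pi$ lies in $X$.} For each $m$, the character $\chi$ is trivial modulo $\varpi^m$ on an open subgroup of $T$. That subgroup fixes $\Sigma^0/\varpi^m\subset\Pi^0/\varpi^m$. Apply Theorem \ref{thm:reg}(1) to $K_1,\dots,K_{n-1}$ and use the central character. We find that a single open subgroup of $G$ fixes all of $\Sigma^0/\varpi^m$. This is the required continuity.

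\emph{The representation $X$ is admissible.} Let $U\subset G$ be an open pro-$p$ subgroup that preserves $\Pi^0$ and fixes $\ov\Sigma$. Let $K\subset K_n$ be a group $K_{a+\gamma,a}$ with $a$ large. Reduction modulo $\varpi$ gives an injection
\[\ov X^U\hookrightarrow\Hom_K(\ov\Sigma,\ov\Pi^U)=\Hom_{k[[K]]}(P,Q),\]
where $P$ and $Q$ are the duals of $\ov\Pi^U$ and $\ov\Sigma$. Since $\Pi$ is admissible for $T\times T_n$, the module $P$ is finitely generated over the Iwasawa algebra of any open subgroup of $T_n$. It satisfies the nilpotence condition of Proposition \ref{prop:hom} by Theorem \ref{thm:reg}(2), as an open subgroup of the center of $H$ acts trivially on $\ov\Pi$. Both properties pass to the quotient $Q$ of $P$. So $\ov X^U$ is finite by Proposition \ref{prop:hom}, and $X$ is admissible by (B1).

Now choose an absolutely irreducible subrepresentation $\Pi'\subset X$. Evaluation defines a nonzero morphism $\Pi'\ctimes\Sigma\to\Pi$. Its source is irreducible by Lemma \ref{lem:irr}, because $\Sigma$ is admissible for $T_n$. By (B1) it is an isomorphism. The tensor product of the locally analytic vectors of $\Pi'$ and $\Sigma$ lies in $\Pi^\an$, and it is nonzero by (B3). So both factors have infinitesimal characters. We put $\Pi_n=\Sigma$ and apply the inductive hypothesis to $\Pi'$.

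For uniqueness, note that $\Pi|_{G_i}$ is a completed direct sum of copies of $\Pi_i$. Hence $\Pi_i$ is the only irreducible admissible representation of $G_i$ with a nonzero morphism to $\Pi$.
\end{proof}

\subsection{The Heisenberg group}

\begin{prop}\label{prop:heis}
Let $G$ be the Heisenberg group over $\Z_p$. There is an absolutely irreducible admissible Banach representation of $G\times G$, with an infinitesimal character, that is not a completed tensor product over any finite extension of $E$.
\end{prop}

\begin{proof}
Write $G=\Z_p^3$ with $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy')$, and put $\zeta=1+p^2$. Let $\Pi$ be the space of continuous functions on $G$ of the form $\zeta^zf(x,y)$, with $G\times G$ acting by left and right translation. It is admissible for each factor separately. It has an infinitesimal character, because the center of $U(\Lie G)$ is generated by the center of $\Lie G$.

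On the functions $f$, the operators of $G\times G$ include all translations of $\Z_p^2$ and multiplication by $\zeta^x$ and $\zeta^y$. These two functions separate points, so they generate a dense subalgebra of $C(\Z_p^2,E)$. A subrepresentation is therefore a closed translation-invariant ideal, hence $0$ or $\Pi$. This holds for every $E$.

Suppose that $\Pi\cong\Pi_1\ctimes\Pi_2$. Admissibility for the first factor forces $\Pi_2$ to be finite-dimensional. The commutator $(0,0,1)$ acts on $\Pi_2$ by the scalar $\zeta^{\pm1}$. Taking determinants shows that $\zeta$ is a root of unity, which is false.
\end{proof}

\end{document}
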